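\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\Fd}{F\text{-}\mathrm{diff}}
\newcommand{\rN}{\mathrm{N}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coeff}{coeff}
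\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{A valuative proof of the $F$-canonical bundle formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F18, 13A35, 14B05, 14D99}

\begin{abstract}
We give short proofs of the canonical bundle formula of Das and Schwede, including its description of the non-split fibers, and of their lower bound for the $F$-different. The tool is a formula of Cascini, Musta\c{t}\u{a} and Schwede, which reads a log discrepancy off the solutions of an equation $\phi(s)=1$. We prove that formula as well. The boundary need not be effective. The same method removes a hypothesis from the conditional theorem of Das and Schwede on reduction modulo $p$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the following problem, which Das and Schwede treated in \cite{DS}.

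\begin{question}
Let $E\to W$ be a fibration in characteristic $p>0$, and let $\phi$ be a $p^{-e}$-linear map on $K(E)$ that preserves $K(W)$. Both $\phi$ and its restriction, if nonzero, determine divisors.
\begin{itemize}
\item How are the two divisors related?
\item Which fibers account for the difference?
\end{itemize}
\end{question}

The motivation is adjunction to a log canonical center $W$ of a pair $(X,\Delta)$. In characteristic zero one applies a canonical bundle formula to a log canonical place $E\to W$. This writes $(K_X+\Delta)|_W$ as the sum of $K_W$, a divisorial part $\Delta_{W,\dv}$ defined by log canonical thresholds, and a moduli part \cite{Kaw,Amb}. In characteristic $p$, Frobenius produces a single divisor, Schwede's $F$-different $\Delta_{W,\Fd}$ \cite{Sch}. Das and Schwede compared the two constructions.

\begin{theoremA}[\cite{DS}; Theorem \ref{thm:A}]
Let $(X,\Delta)$ be a pair whose index is prime to $p$, and let $W$ be both a log canonical center and an $F$-pure center. On every normal proper birational model $W'$ of $W$, the divisorial part $\Delta_{W',\dv}$ has finitely many components and satisfies $\Delta_{W',\dv}\le\Delta_{W',\Fd}$.
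\end{theoremA}

Their main theorem explains the gap in this inequality.

\begin{theoremB}[\cite{DS}; Theorem \ref{thm:B}]
Let $\pi:E\to W$ be a proper morphism of normal integral $F$-finite schemes with $\pi_*\cO_E=\cO_W$. Let $\Delta\ge0$ be a $\bQ$-divisor for which $(p^e-1)(K_E+\Delta)$ is linearly equivalent to a Cartier divisor pulled back from $W$. If the generic fiber of $(E,\Delta)$ is $F$-split, there is a canonical $\bQ$-divisor $\Delta_W\ge0$ with
\[
K_E+\Delta\sim_\bQ\pi^*(K_W+\Delta_W).
\]
Write $\Delta=\Delta^h+\Delta^v$ for the horizontal and vertical parts. If $\dim W=1$ and the fibers are geometrically normal, then $\pi^*\Delta_W-\Delta^v$ is effective, and its components are exactly the fibers $E_t$ for which $(E_t,\Delta^h|_{E_t})$ is not $F$-split.
\end{theoremB}

We prove both theorems, and the version of Theorem B for non-effective $\Delta$ in \cite[Section 5]{DS}. If $\phi$ is the $p^{-e}$-linear map of a pair, the log discrepancy $a(D)$ of a divisor $D$ satisfies
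\begin{equation}\label{eq:intro}
(p^e-1)\,a(D)=\max\{\ord_D(s) : \phi(s)=1\}.
\end{equation}
Restricting $\phi$ to the base leaves fewer solutions $s$, and this gives the inequalities in both theorems. After a twist, equality along a fiber means that $\phi(s)=1$ has a solution which is a unit on the base. That can be tested modulo the maximal ideal, where it says that the fiber is $F$-split.

Here is how this relates to earlier work. Formula \eqref{eq:intro} is due to Cascini, Musta\c{t}\u{a} and Schwede and appears in Canton's paper \cite{Can}; the local computation behind it goes back to \cite{HW}. The definition of $\Delta_W$ by restricting $\phi$, and the idea of reducing $\phi$ and its restriction simultaneously, are taken from \cite{DS} and have their origin in \cite{MR}. Ejiri obtained a related formula for projective varieties using relative Frobenius \cite[Section 3]{Eji}.

The simplification lies in the comparison of coefficients. In \cite{DS} the two directions of the fiber criterion have separate proofs. One goes through $F$-splitting thresholds. The other proves an auxiliary effectivity statement and then lifts a splitting while controlling its poles. Here both directions form one chain of equivalences, \eqref{eq:chain}. Likewise, Theorem A no longer needs a theory of sub-$F$-pure pairs. Das's theorem that the $F$-different of a divisor is its different \cite[Theorem 5.3]{Das}, which \cite{DS} uses and which was proved by passing to a log resolution, is derived here from the standard compatibility of trace and residue. The outside inputs to Theorems A and B are duality for finite morphisms and Zariski's connectedness theorem.

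Finally, we apply the method to reduction modulo $p$.

\begin{theoremC}[Theorem \ref{thm:C}]
Assume the weak ordinarity conjecture. Let $W$ be a log canonical center of a pair $(X,\Delta\ge0)$ over an algebraically closed field of characteristic zero. Let $W'$ be a model of $W$ to which $\mathbf K+\mathbf\Delta_{\dv}$ descends, and let $Q\in W'$ be a non-generic point. For reductions in infinitely many characteristics, the $F$-different agrees near $Q$ with the reduction of $\Delta_{W',\dv}$.
\end{theoremC}

The case $W'=W$ is \cite[Theorem C]{DS}, and the general case is the first question of \cite[Section 7]{DS}. Our proof of this theorem is not shorter than theirs, but it avoids log canonical inversion of adjunction \cite{Hac} and Takagi's theorem on $F$-pure reductions \cite{Tak}.

\section{Preliminaries}

\begin{convention}
Schemes are Noetherian and separated. Before Section \ref{sec:C} they are $F$-finite of characteristic $p$, and $q=p^e$ with $e>0$. As is implicit in \cite{DS}, canonical sheaves come from dualizing complexes with $F^!\omega^\bullet\cong\omega^\bullet$. (These are classical for varieties, and exist on all $F$-finite schemes by \cite{BBST}.) Schemes of finite type over a given one inherit these data by upper shriek. For $X$ normal and integral, the dual of Frobenius is the trace $T:F_*\omega_X\to\omega_X$. By duality, $T^e$ generates $\mathcal{H}om(F^e_*\omega_X,\omega_X)$ over $F^e_*\cO_X$.

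In a \emph{pair} $(X,\Delta)$, the scheme $X$ is normal and integral, $\Delta$ is a $\bQ$-divisor of any sign, and $K_X+\Delta$ is $\bQ$-Cartier. We write $a(D)$ for the log discrepancy of a prime divisor $D$ over $X$. The pair is \emph{sub-log canonical} if $a(D)\ge0$ for all $D$.
\end{convention}

\subsection{Maps and their divisors}
We recall the usual dictionary, stated on function fields so that the sign of $\Delta$ plays no role. Let $X$ be normal and integral with function field $K$. Let $L$ be a line bundle and $L_K$ its space of rational sections. A \emph{$q$-map on $L$} is a nonzero additive map $\phi:L_K\to K$ with $\phi(f^qs)=f\phi(s)$. It is automatically surjective. Since $\Hom_K(F^e_*L_K,K)$ has dimension one over $F^e_*K$, we have
\begin{equation}\label{eq:dict}
\phi(s)=T^e\big(\iota(s)\,\eta^q\big)/\eta
\end{equation}
for a unique $K$-linear isomorphism $\iota:L_K\to\omega_K^{\otimes(1-q)}$. Here $\eta$ is any nonzero element of $\omega_K$, and the choice does not matter. Define $\Delta_\phi$ by the equality
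\[
\iota(L)=\cO_X\big((1-q)(K_X+\Delta_\phi)\big)
\]
of subsheaves of $\omega_K^{\otimes(1-q)}$. Conversely, if $(q-1)(K_X+\Delta)$ is Cartier, taking $\iota$ to be the identity gives the $q$-map $\phi_q$ \emph{of the pair} $(X,\Delta)$. The following properties are read off \eqref{eq:dict}.
\begin{itemize}
\item[(M1)] On a normal birational model of $X$, the divisor of $\phi$, viewed on the pullback of $L$, is the crepant pullback of $\Delta_\phi$.
\item[(M2)] For $g\in K^\times$, the $q$-map $\phi(g\,\cdot)$ has divisor $\Delta_\phi+\frac1{q-1}\dv(g)$.
\item[(M3)] At the generic point of a prime divisor $D$, we have $\phi(L_D)\subseteq\cO_{X,D}$ if and only if $\coeff_D\Delta_\phi\ge0$. This is the statement that $T^e$ is a generator. By normality, $\phi(L)\subseteq\cO_X$ if and only if $\Delta_\phi\ge0$.
\item[(M4)] The $n$th iterate of $f\mapsto\phi_q(fs)$ is $f\mapsto\phi_{q^n}(fs^N)$, where $N=1+q+\dots+q^{n-1}$. Indeed, if $s=g\eta^{1-q}$, both send $f$ to $T^{ne}(fg^N\eta)/\eta$. In particular, a $q$-map on $\cO_X$ has the same divisor as its iterates.
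\end{itemize}

\subsection{Splittings}
A pair is \emph{(globally) sub-$F$-split} if some $\phi_q$ takes a global section to $1$. It is \emph{$F$-split} if also $\Delta\ge0$.

\begin{lemma}\label{lem:split}
Suppose that $k=H^0(X,\cO_X)$ is a field and that $\phi$ is a $q$-map on $\cO_X$ with $\phi(k)\subseteq k$. Then $(X,\Delta_\phi)$ is sub-$F$-split if and only if $\phi|_k\ne0$.
\end{lemma}

\begin{proof}
If $\phi|_k\neq0$, it maps onto $k$. Conversely, suppose some $\phi_{q'}$ takes a global section to $1$. By (M4) the same holds for every power of $q'$, hence for some $q^r$. On global sections $\phi_{q^r}$ is $(\phi|_k)^r$, so $\phi|_k\ne0$.
\end{proof}

\subsection{The different}
Let $\phi$ be a $q$-map on $L$, and let $D$ be a prime divisor with coefficient $1$ in $\Delta=\Delta_\phi$. Let $D^\rN$ be its normalization and $x$ a uniformizer of $R=\cO_{X,D}$. The \emph{residue} is the connecting map
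\[
\Res:\omega_R(D)=\Hom_R(xR,\omega_R)\longrightarrow\Ext^1_R(R/xR,\omega_R)=\omega_{K(D)}.
\]
If $\eta$ generates $\omega_R(D)$, then $\eta^{1-q}$ generates $L_D$ via $\iota$. The \emph{different} $\Delta_{D^\rN}$ is defined by requiring that $\eta^{1-q}|_D\mapsto(\Res\eta)^{1-q}$ identify $L|_{D^\rN}$ with $\cO_{D^\rN}((1-q)(K_{D^\rN}+\Delta_{D^\rN}))$; see \cite[Section 4.1]{Kol}. If $D$ is normal and Cartier, then $X$ is regular at the codimension one points of $D$, and the different is $(\Delta-D)|_D$.

\section{Maps along a prime divisor}

Let $\phi$ be a $q$-map on a line bundle $L$ on $X$. Log discrepancies refer to $(X,\Delta_\phi)$. Part (a) of the first lemma is the formula of Cascini, Musta\c{t}\u{a} and Schwede.

\begin{lemma}\label{lem:max}
Let $D$ be a prime divisor over $X$, with valuation ring $R$ and uniformizer $x$. Put $L_D=L\otimes R$.
\begin{itemize}
\item[(a)] $(q-1)\,a(D)=\max\{\ord_D(s): s\in L_K,\ \phi(s)=1\}$.
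\item[(b)] If $a(D)\le0$, then $\phi$ induces a map $\bar\phi:L_D/xL_D\to R/xR$, and $\bar\phi\ne0$ if and only if $a(D)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
By (M1) we may assume that $D$ lies on $X$, with coefficient $1-a(D)$ in $\Delta_\phi$. For $n\in\bZ$, (M2) and (M3) give
\[
\phi(x^nL_D)\subseteq xR\iff\phi(x^{n-q}L_D)\subseteq R\iff n\ge(q-1)\,a(D)+1.
\]
An $R$-submodule of $K$ contains $1$ exactly when it is not contained in $xR$. This proves (a). For (b), use (M3) and the cases $n=1$ and $n=0$.
\end{proof}

\begin{lemma}[cf.\ {\cite[Theorem 5.3]{Das}}]\label{lem:res}
If $D\subseteq X$ has coefficient $1$ in $\Delta_\phi$, then $\bar\phi$ is a $q$-map on $L|_{D^\rN}$ whose divisor is the different.
\end{lemma}

\begin{proof}
Frobenius maps the sequence $0\to xR\to R\to R/xR\to0$ to its own pushforward by $F^e$. Apply $\Hom_R(-,\omega_R)$. The traces are the duals of Frobenius, so naturality of the connecting map gives $\Res\circ\,T^e=T^e\circ\Res$. Hence, for $f\in R$ and a generator $\eta$ of $\omega_R(D)$,
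\[
\overline{\phi(f\eta^{1-q})}=\overline{T^e(f\eta)/\eta}=T^e(\bar f\Res\eta)/\Res\eta.
\]
This is \eqref{eq:dict} on $D^\rN$, with $\iota$ the identification that defines the different.
\end{proof}

\section{The $F$-different and the divisorial part}\label{sec:A}

This section is not needed for Theorem B.

Let $\pi:Y\to Z$ be a proper surjection of normal integral schemes, and let $(Y,\Delta_Y)$ be sub-log canonical over a dense open subset of $Z$. For a prime divisor $P\subseteq Z$, let $c_P$ be the supremum of the $c$ for which $(Y,\Delta_Y+c\pi^*P)$ is sub-log canonical over a neighborhood of the generic point of $P$. The \emph{divisorial part} is the formal sum $\Delta_{Z,\dv}=\sum(1-c_P)P$.

\begin{proposition}\label{prop:div}
Let $\pi:Y\to Z$ be a proper surjection of normal integral schemes and $M$ a line bundle on $Z$. Suppose that a $q$-map $\phi$ on $\pi^*M$ restricts to a $q$-map $\psi$ on $M$. Then the divisorial part for $(Y,\Delta_\phi)$ is defined, is an $\bR$-divisor, and is at most $\Delta_\psi$.
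\end{proposition}

\begin{proof}
If $\psi(s)=1$, then $\phi(\pi^*s)=1$. So Lemma \ref{lem:max}(a), applied to all divisors over $Y$, says that
\[
\Big(Y,\ \Delta_\phi+\tfrac1{q-1}\pi^*\dv(s)\Big)\quad\text{is sub-log canonical.}
\]
In particular $\Delta_{Z,\dv}$ is defined. Given $P$, the same lemma on $Z$ provides such an $s$ with $\ord_P(s)=(q-1)(1-\coeff_P\Delta_\psi)$. Thus $1-c_P\le\coeff_P\Delta_\psi$.

A component of $\pi^*P$ dominating $P$ shows that $c_P<\infty$, and that $c_P\le1$ unless some component of $\Delta_\phi$ has image $P$. Hence $c_P=1$ for all but finitely many $P$.
\end{proof}

\begin{setting}\label{set:center}
Let $\phi$, on $L$, be the $q$-map of a pair $(X,\Delta)$. Let $E$ be a prime divisor on a normal proper birational model of $X$ with $a(E)=0$. Let $W\subseteq X$ be its center, and assume $\Delta\ge0$ near the generic point $\xi$ of $W$. Let $W'\to W$ be proper and birational with $W'$ normal. Choose a normal proper birational model $Y\to E^\rN$ that maps to $W'$ over $W$, and let $\Delta_Y$ be the crepant pullback of the different.
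\end{setting}

By (M3), $\phi(L_\xi)\subseteq\cO_{X,\xi}$. The pair is \emph{$F$-pure at $\xi$} if equality holds. The valuation ring of $E$ dominates $\cO_{X,\xi}$, so Lemma \ref{lem:max}(b) gives $\phi(\fm_\xi L_\xi)\subseteq\fm_E\cap\cO_{X,\xi}=\fm_\xi$. Therefore the reduction $\bar\phi$ along $E$ restricts to the reduction of $\phi$ at $\xi$,
\begin{equation}\label{eq:psi}
\psi:L_\xi/\fm_\xi L_\xi\longrightarrow K(W).
\end{equation}
This map is nonzero exactly when the pair is $F$-pure at $\xi$, that is, when $W$ is an \emph{$F$-pure center}. In that case the \emph{$F$-different} $\Delta_{W',\Fd}$ is by definition the divisor of $\psi$, viewed on the pullback of $L$ to $W'$. The \emph{divisorial part of the different} $\Delta_{W',\dv}$, relative to $E$, is the divisorial part for $(Y,\Delta_Y)\to W'$.

\begin{theorem}\label{thm:A}
In Setting \ref{set:center}, if $W$ is an $F$-pure center, then $\Delta_{W',\dv}$ is an $\bR$-divisor and $\Delta_{W',\dv}\le\Delta_{W',\Fd}$.
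\end{theorem}

\begin{proof}
By Lemma \ref{lem:res} and (M1), the divisor of $\bar\phi$ on $Y$ is $\Delta_Y$. Apply Proposition \ref{prop:div} to $\bar\phi$ and its restriction $\psi$.
\end{proof}

\section{The canonical bundle formula and the non-split fibers}

\begin{setting}\label{set:B}
Let $\pi:E\to W$ be a proper morphism of normal integral schemes with $\pi_*\cO_E=\cO_W$. Let $\Delta$ be a $\bQ$-divisor of any sign such that $(q-1)(K_E+\Delta)$ is Cartier and $L=\cO_E((1-q)(K_E+\Delta))$ is pulled back from a line bundle on $W$. Then $L=\pi^*M$ canonically, with $M=\pi_*L$. Let $\phi$ be the $q$-map of $(E,\Delta)$, and consider the condition
\begin{equation}\label{eq:star}
0\ne\phi(M_{K(W)})\subseteq K(W).
\end{equation}
When it holds, $\phi$ restricts to a $q$-map $\psi$ on $M$, and we put $\Delta_W=\Delta_\psi$.
\end{setting}

Condition \eqref{eq:star} is the hypothesis under which \cite{DS} treats non-effective boundaries.

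\begin{theorem}[Canonical bundle formula]\label{thm:B}
In Setting \ref{set:B}, condition \eqref{eq:star} holds if $\Delta^h\ge0$ and the generic fiber of $(E,\Delta)$ is $F$-split. Whenever \eqref{eq:star} holds, the following are true.
\begin{itemize}
\item[(a)] $K_E+\Delta\sim_\bQ\pi^*(K_W+\Delta_W)$. The divisor $\Delta_W$ does not depend on $q$, and it is effective if $\Delta$ is.
\item[(b)] Let $t\in W$ be a codimension one point with geometrically normal fiber $E_t$. Then
\[
\coeff_t\Delta_W\ge\coeff_{E_t}\Delta,
\]
with equality if and only if $(E_t,\Delta^h|_{E_t})$ is sub-$F$-split.
\end{itemize}
\end{theorem}

\begin{proof}
On the generic fiber, $L$ is trivial with space of sections $M_{K(W)}$, and the ring of global functions is $K(W)$. So (M3) gives the inclusion in \eqref{eq:star}, and Lemma \ref{lem:split} gives the nonvanishing.

(a) The equivalence follows from $L=\pi^*M$. Replacing $q$ by $q^n$ replaces $\phi$ and $\psi$, locally on $W$, by their $n$th iterates. By (M4) this leaves $\Delta_W$ unchanged, and any two choices of $q$ have a common power. If $\Delta\ge0$, then $\psi(M)\subseteq\pi_*\cO_E=\cO_W$, so $\Delta_W\ge0$ by (M3).

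(b) Replace $W$ by $\Spec\cO_{W,t}$, with uniformizer $w$ and residue field $k$, and trivialize $M$. The fiber $B=E_t$ is geometrically normal, and geometrically connected by Zariski's theorem. So $B=\dv(w)$ is a normal prime divisor and $H^0(B,\cO_B)=k$.

Premultiplying $\phi$ and $\psi$ by $w^n$ adds $n/(q-1)$ to both coefficients and leaves $\Delta^h$ alone. We may therefore assume that $\Delta=\Delta^h+B$, so that $a(B)=0$. Let $a(t)=1-\coeff_t\Delta_W$. Every solution of $\psi(s)=1$ solves $\phi(s)=1$, and $\ord_t(s)=\ord_B(s)$. Hence $a(t)\le a(B)=0$ by Lemma \ref{lem:max}(a), which is the inequality.

By Lemma \ref{lem:max}(b), both maps can now be reduced modulo $w$, and $\bar\psi=\bar\phi|_k$. By Lemma \ref{lem:res}, the divisor of $\bar\phi$ is $\Delta^h|_B$. Lemmas \ref{lem:max}(b) and \ref{lem:split} then give
\begin{equation}\label{eq:chain}
a(t)=0\iff\bar\phi|_k\ne0\iff(B,\Delta^h|_B)\text{ is sub-$F$-split}.
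\end{equation}
This is the criterion for equality.
\end{proof}

Theorem B follows, because under the hypotheses of its second half the vertical prime divisors are the closed fibers $E_t=\pi^*t$.

\begin{remark}
The description of $\Delta_W$ by splitting thresholds in \cite[Section 5]{DS} is also a case of Lemma \ref{lem:max}(a), with no condition on the fiber. Let $\lambda\in\bZ_{(p)}$, and pass to a power of $q$ with $(q-1)\lambda\in\bZ$. Over $\Spec\cO_{W,t}$, the global sections of the line bundle of $(E,\Delta+\lambda\pi^*t)$ form the module $w^{(q-1)\lambda}M_t$. It contains a solution of $\psi(s)=1$ if and only if $\lambda\le1-\coeff_t\Delta_W$.
\end{remark}

\section{Reduction from characteristic zero}\label{sec:C}

Now let $X$ be a variety over an algebraically closed field of characteristic zero. Let $W$ be a log canonical center of a pair $(X,\Delta\ge0)$, and let $E$ be a divisor on a projective log resolution with $a(E)=0$ and center $W$. Divisorial parts relative to $E$ are defined as in Section \ref{sec:A}. We say that $\mathbf K+\mathbf\Delta_\dv$ \emph{descends to $W'$} if $K_{W'}+\Delta_{W',\dv}$ is $\bQ$-Cartier and pulls back to $K_{W''}+\Delta_{W'',\dv}$ on every higher model $W''$.

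All data are spread out over a sufficiently large finitely generated $\bZ$-subalgebra $A$ of the ground field. A subscript $\fp$ denotes the fiber at a closed point of $\Spec A$. A dense set of such points has infinitely many residue characteristics. The \emph{weak ordinarity conjecture} \cite[Conjecture 1.1]{MS} asserts that for a smooth connected projective variety $V$ of dimension $n$, Frobenius is bijective on $H^n(V_\fp,\cO_{V_\fp})$ for a dense set of $\fp$. By Serre duality, $T$ is then bijective on $H^0(V_\fp,\omega_{V_\fp})$.

We apply the conjecture to a cover of a minimal stratum. The use of strata for this purpose goes back to \cite{MS,FT}.

\begin{proposition}\label{prop:C}
Assume the weak ordinarity conjecture, and let $P$ be a prime divisor over $W$. For a dense set of $\fp$, the subvariety $W_\fp$ is an $F$-pure center and the coefficient of $P_\fp$ in the $F$-different is at most $1-c_P$.
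\end{proposition}

\begin{proof}
\emph{Step 1: a stratum.} Choose a smooth affine open subset $U$ of a model of $W$ on which $P=\dv(w)$ is a nonzero divisor. Resolving $E\dashrightarrow U$ gives a projective morphism $\pi:Y\to U$ with $Y$ smooth, such that the crepant boundary $\Delta_Y$ and $\pi^*P$ together have simple normal crossing support. The number $c=c_P$ is rational, and some component $D$ of $\pi^*P$ dominating $P$ has coefficient $1$ in $\Delta_Y+c\pi^*P$. Choose $m>0$ with $mc\in\bZ$ and $m(K_X+\Delta)$ Cartier. Shrink $U$ around the generic point of $P$ so that $m(K_X+\Delta)$ becomes trivial on $U$ and $\Delta_Y+c\pi^*P$ has coefficients at most $1$.

Embed $U$ in an affine space, and let $h$ be a product of $\dim U-1$ general affine linear functions. Their common zeros on $P$ form a nonempty finite set. By Bertini's theorem,
\[
\Gamma=\Delta_Y+c\pi^*P+\pi^*\dv(h)
\]
has simple normal crossing support and coefficients at most $1$. Its coefficient one part has a stratum lying in $D$ and in a closed fiber of $\pi$. Let $S$ be a minimal such stratum. Then $S$ is smooth and projective. Adjunction gives a simple normal crossing $\bQ$-divisor $\Gamma_S$ with $m(K_S+\Gamma_S)\sim0$, whose coefficients are less than $1$ by minimality.

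\emph{Step 2: a regular form.} Let $\theta$ be a rational $m$-canonical form on $S$ with divisor $-m\Gamma_S$. Extracting an $m$th root and resolving gives a generically finite surjection $\rho:V\to S$, with $V$ smooth, connected and projective, and a rational top form $\alpha$ with $\alpha^m=\rho^*\theta$. In local coordinates adapted to $\Gamma_S$, the form $\theta$ is a unit times
\[
\prod_i x_i^{b_i}\cdot\Big(\bigwedge_i\frac{dx_i}{x_i}\Big)^{m},\qquad\text{with all } b_i>0.
\]
Along a prime divisor of $V$, the pullback of $\bigwedge dx_i/x_i$ has at most a simple pole, and has a pole only if some $x_i$ vanishes there. So $\alpha$ has order greater than $-1$ along every prime divisor, and is therefore regular.

\emph{Step 3: reduction.} Spread out these data, with $m$ invertible in $A$ and $\rho$ generically \'etale on every fiber. Fix $\fp$ in the dense set that the conjecture provides for $V$, and drop it from the notation. Choose $q\equiv1\pmod m$ and trivialize $L$ on $U$. As in \eqref{eq:psi}, the reduction $\bar\phi$ along $E$ restricts to a map $\psi$ on $K(W)$, which so far might be zero. Put $g=w^{(q-1)c}h^{q-1}$. By Lemma \ref{lem:res}, (M1) and (M2), the $q$-map $\chi=\bar\phi(g\,\cdot)$ on $\cO_Y$ has divisor $\Gamma$.

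Applying Lemma \ref{lem:res} along a chain of strata $Y\supset D\supset\dots\supset S$ reduces $\chi$ to a $q$-map $\chi_S$ on $\cO_S$ with divisor $\Gamma_S$. Since $\Gamma$ is effective at the generic point of $S$, the function $\chi(1)$ is regular there, and it restricts to $\chi_S(1)$. For $\chi_S$, the element $\iota(1)$ in \eqref{eq:dict} is a nonzero constant times $\theta^{(1-q)/m}$. The constant field is finite, and the trace commutes with \'etale pullback. So $\rho^*\chi_S(1)$ is a nonzero constant times
\[
T^e(\alpha^{1-q}\alpha^q)/\alpha=T^e(\alpha)/\alpha\neq0.
\]
Thus $\psi(g)=\chi(1)$ is a unit at the generic point of $S$, hence at that of $D$, hence at that of $P$. In particular $\psi\ne0$. Moreover $s=g/\psi(g)^q$ solves $\psi(s)=1$ and has order $(q-1)c$ along $P$. Lemma \ref{lem:max}(a) finishes the proof.
\end{proof}

\begin{theorem}\label{thm:C}
Assume the weak ordinarity conjecture. Suppose that $\mathbf K+\mathbf\Delta_\dv$ descends to a normal proper birational model $W'$ of $W$, and let $Q\in W'$ be a non-generic point. For a dense set of $\fp$, the divisor
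\[
G=\Delta_{W'_\fp,\Fd}-(\Delta_{W',\dv})_\fp
\]
is defined and effective, and its support does not contain $Q_\fp$.
\end{theorem}

\begin{proof}
We may replace $Q$ by a closed point of its closure. Choose a prime divisor $P$ over $W'$ with center $Q$, and choose $(Y,\Delta_Y)\to W'$ as in Setting \ref{set:center}. Finitely many prime divisors $P'\subseteq W'$ are components of $\Delta_{W',\dv}$ or images of components of $\Delta_Y$. For each, include a divisor computing $c_{P'}$ among the data that are spread out. Now take $\fp$ as in Proposition \ref{prop:C}.

The threshold of each $P'_\fp$ is at most $c_{P'}$. Every other prime divisor of $W'_\fp$ has threshold at most $1$, as in the proof of Proposition \ref{prop:div}. So $\Delta_{W'_\fp,\dv}\ge(\Delta_{W',\dv})_\fp$, and $G\ge0$ by Theorem \ref{thm:A}.

By (M1) and the descent hypothesis, $G$ is $\bQ$-Cartier, and its order along $P_\fp$ is the coefficient of $P_\fp$ in the $F$-different minus $(1-c_P)$. This is at most $0$ by Proposition \ref{prop:C}. Since $G$ is effective, it misses the center $Q_\fp$ of $P_\fp$.
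\end{proof}

\section{A further question}

The proof of Theorem \ref{thm:A} needs a divisorial valuation of log discrepancy zero centered at $W$. Das and Schwede also ask for a geometric description of the $F$-different when there is none \cite[Section 7]{DS}, and the arguments above do not address that case.

\begin{question}
Canton extends \eqref{eq:intro} to semivaluations \cite{Can}. Does this extension yield a geometric lower bound for the $F$-different of an $F$-pure center that is not a log canonical center?
\end{question}

\begin{thebibliography}{BBST26}

\bibitem[Amb04]{Amb} F.~Ambro, \emph{Shokurov's boundary property}, J. Differential Geom. \textbf{67} (2004), 229--255.

\bibitem[BBST26]{BBST} B.~Bhatt, M.~Blickle, K.~Schwede and K.~Tucker, \emph{$F$-finite schemes have a dualizing complex}, arXiv:2604.20005.

\bibitem[Can17]{Can} E.~Canton, \emph{Berkovich log discrepancies in positive characteristic}, arXiv:1711.03002.

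\bibitem[Das15]{Das} O.~Das, \emph{On strongly $F$-regular inversion of adjunction}, J. Algebra \textbf{434} (2015), 207--226.

\bibitem[DS17]{DS} O.~Das and K.~Schwede, \emph{The $F$-different and a canonical bundle formula}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{17} (2017), 1173--1205; arXiv:1508.07295.

\bibitem[Eji17]{Eji} S.~Ejiri, \emph{Weak positivity theorem and Frobenius stable canonical rings of geometric generic fibers}, J. Algebraic Geom. \textbf{26} (2017), 691--734.

\bibitem[FT13]{FT} O.~Fujino and S.~Takagi, \emph{On the $F$-purity of isolated log canonical singularities}, Compos. Math. \textbf{149} (2013), 1495--1510.

\bibitem[Hac14]{Hac} C.~D.~Hacon, \emph{On the log canonical inversion of adjunction}, Proc. Edinb. Math. Soc. (2) \textbf{57} (2014), 139--143.

\bibitem[HW02]{HW} N.~Hara and K.-i.~Watanabe, \emph{F-regular and F-pure rings vs.\ log terminal and log canonical singularities}, J. Algebraic Geom. \textbf{11} (2002), 363--392.

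\bibitem[Kaw98]{Kaw} Y.~Kawamata, \emph{Subadjunction of log canonical divisors, II}, Amer. J. Math. \textbf{120} (1998), 893--899.

\bibitem[Kol13]{Kol} J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Mathematics 200, Cambridge University Press, 2013.

\bibitem[MR85]{MR} V.~B.~Mehta and A.~Ramanathan, \emph{Frobenius splitting and cohomology vanishing for Schubert varieties}, Ann. of Math. (2) \textbf{122} (1985), 27--40.

\bibitem[MS11]{MS} M.~Musta\c{t}\u{a} and V.~Srinivas, \emph{Ordinary varieties and the comparison between multiplier ideals and test ideals}, Nagoya Math. J. \textbf{204} (2011), 125--157.

\bibitem[Sch09]{Sch} K.~Schwede, \emph{$F$-adjunction}, Algebra Number Theory \textbf{3} (2009), 907--950.

\bibitem[Tak13]{Tak} S.~Takagi, \emph{Adjoint ideals and a correspondence between log canonicity and $F$-purity}, Algebra Number Theory \textbf{7} (2013), 917--942.

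\end{thebibliography}

\end{document}
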